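# Adiabatic passage through a separatrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear stimulated Raman adiabatic passage has a lower sweep-rate threshold, set by a dynamical instability of the dark state. We derive the transfer efficiency far below this threshold, for weak interaction $u$ and sweeps that may be exponentially slow in $1/|u|$. It depends only on the ratio $\delta$ of detuning to interaction. For $-1/2<\delta<0$ the dark state is unstable, yet the transfer is complete. For $0<\delta<2$ the efficiency is either unity or an explicit function of $\delta$ that always exceeds 80%, and arbitrarily weak dephasing selects the second outcome. In this regime the loss is caused by separatrix crossing in an integrable system and does not require chaos.

---

A slowly driven system can leave the state in which it was prepared if that state becomes dynamically unstable. Linear analysis shows when this happens. The yield of the protocol depends on where the system goes afterwards, which is a global and nonlinear question.

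A basic example is stimulated Raman adiabatic passage (STIRAP) [1] of interacting bosons. Graefe, Korsch and Witthaut [2] attributed its failure to a bifurcation of stationary states, the horn crossing. Dey, Cohen and Vardi [3,4] found a different cause. When the interaction exceeds half the detuning, the followed stationary point (SP) is unstable over an interval of width $\xi_s$, where it lies in a chaotic strip. They deduced the threshold $\dot x>\xi_s/t_s$ for the sweep rate, with $t_s$ the instability time. Below it they gave the heuristic lower bound $(t_s/\xi_s)\dot x$ for the efficiency, which vanishes in the quasi-static limit.

Varma, Vardi and Cohen [5] later simulated that limit. They described a torus that detaches from the SP and, ideally, carries the condensate back to it. They saw the efficiency recover at weak interaction, and the condensate end on two families of tori at stronger interaction. To our knowledge, neither the quasi-static efficiency nor the condition for complete recovery has been derived.

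Our tools have precedents. Area rules for separatrix crossing are due to Kruskal, Neishtadt and Henrard [6], and were applied to Bose–Hubbard hysteresis in [7]. Resonant normal forms were used for atom–molecule STIRAP in [8]. Integrable approximations with a conserved imbalance appear for the rotating trimer [9] and for spin-1 condensates [10].

**Outline.—** We reduce the weakly interacting trimer to one degree of freedom, with errors controlled over exponentially long sweeps. We classify its phase portraits and follow a small cloud through the whole protocol. This gives the efficiency formula (9) and a theorem covering every nonzero detuning. Technical proofs are in the Supplementary Material (S1–S5).

**STIRAP.—** In the units of [3], the mean-field Hamiltonian is

$$
\mathcal H=\varepsilon P_2+\frac u2\sum_{j=1}^3P_j^2-\frac12\left(\kappa_p\bar a_2a_1+\kappa_s\bar a_3a_2+\text{c.c.}\right),\tag{1}
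$$

with $P_j=|a_j|^2$ and $\sum_jP_j=1$. Write $\kappa_p=\kappa\sin\theta$ and $\kappa_s=\kappa\cos\theta$. The parameter $x$ sweeps a closed interval at constant rate $\dot x$. We assume that $\kappa(x)>0$ and $\theta(x)$ are $C^2$, and that $\theta$ increases strictly from $0$ to $\pi/2$.

The initial state is a cloud supported in $1-P_1\le\sigma^2$. This region has normalized phase-space volume $\sigma^4$, and we assume a density at most $C_0\sigma^{-4}$ with $C_0$ fixed. The efficiency is the final value of $P_3$.

The protocol of [5] is of this type. The Gaussian pulses of [3] are also covered if their tails are cut off at angles no larger than $\sigma$ from the end values.

We fix $\delta=\varepsilon/u\ne0$ and consider the limit

$$
u\to0,\qquad \dot x/|u|\to0,\qquad \dot x\ge e^{-\alpha/|u|},\tag{2}
$$

where $\alpha>0$ depends on $\delta$ and the pulses. The cloud size $\sigma$ is sent to zero afterwards.

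**Classical dynamics.—** Introduce the dark, bright and dressed amplitudes

$$
d=a_1\cos\theta-a_3\sin\theta,\qquad b=a_1\sin\theta+a_3\cos\theta,\qquad c_\pm=(b\mp a_2)/\sqrt2 .
$$

The depletion of the dark mode is $n=|c_+|^2+|c_-|^2$, and the imbalance is $M=|c_+|^2-|c_-|^2$. Then $\mathcal H=\kappa M/2+uW$, with $W=\delta P_2+\frac12\sum_jP_j^2$.

The first term generates a fast periodic flow. Averaging over it (S1) gives $\bar W=h/2$, up to a function of $M$ and $\theta$, where

$$
h=Bn+\beta n^2-\frac q2(1-n)\left(n-\sqrt{n^2-M^2}\,\cos2\chi\right).\tag{3}
$$

Here $2\chi=\arg(\bar d^{\,2}c_+c_-)$ and

$$
w=5\cos^22\theta-1,\qquad B=\delta-\frac w2,\qquad \beta=\frac{7w}{16},\qquad q=\frac{4-w}{5}.
$$

During the sweep $w$ runs from $4$ to $-1$ and back. At fixed $M$ the reduced phase space is a sphere, with $|M|\le n\le1$, $\chi$ taken modulo $\pi$, and area element $dn\,d\chi/\pi$. At both ends of the sweep $h$ equals

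$$
h_4(n)=\tfrac74(n^2-2\bar nn),\qquad \bar n=(4-2\delta)/7 .
$$

**Stability analysis.—** Near the dark state, at $M=0$, we have $h\simeq n(B-q\sin^2\chi)$. The SP is therefore unstable when $0<B<q$. To leading order in $u$,

$$
\mathrm{Im}\,\omega=\frac{|u|}2\sqrt{B(q-B)}\qquad\text{for}\qquad \frac{10\delta-8}{3}<w<2\delta .\tag{4}
$$

The sweep meets this window exactly when $-1/2<\delta<2$. The upper end is the threshold $u=\varepsilon/2$ of [3]. Since $\xi_s/t_s$ is of order $|u|$, the rates (2) lie far below the sweep-rate threshold.

At the entrance $w=2\delta$ one has $h=\frac78\delta n^2$ along $\chi=0$. The bifurcation is thus supercritical for $\delta<0$ and subcritical for $\delta>0$. The Bogoliubov spectrum does not show this distinction.

**Bifurcation diagram.—** Let $0<\delta<2$ and let $M\neq0$ be small. As shown in S3, there is a value $w_0\ge2\delta$, tending to $2\delta$ as $M\to0$, with the following property. For $w<w_0$ every level curve of $h$ is connected. For $w_0<w<4$ there is one saddle, at $n=n_s$ and $h=h_s$, whose separatrix divides the sphere into three regions:

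- the island $G_1=\{h>h_s,\ n<n_s\}$, around the dark state;
- the belt $G_2=\{h<h_s\}$;
- the cap $G_3=\{h>h_s,\ n>n_s\}$, around the fully depleted state.

Denote their areas by $S_i$, and derivatives in $w$ by primes. The island is born with zero area at $w_0$, and $S_1'>0$ throughout. The $S_i$ and $S_i'$ extend continuously to $M=0$, $2\delta\le w<4$. There the areas are elementary (S4). With

$$
r=\sqrt{\frac{35w}{19w+64}},\qquad m=\frac{16\delta-w}{7w},\qquad p=\sqrt{\frac{1-r^2}{1-m^2}},\qquad z=mr,\tag{5}
$$

they are given by

$$
S_2=\frac2\pi\left[\arctan\frac pr-z\arctan(mp)\right],\qquad S_3-S_1=z,\qquad S_1+S_2+S_3=1 .\tag{6}
$$

At $w=2\delta$ we have $S_1=S_1'=0$ and $S_2=1-r_*$, where

$$
r_*=S_3(2\delta)=\sqrt{\frac{35\delta}{19\delta+32}} .\tag{7}
$$

The belt first grows with $w$ and then shrinks. It regains its initial area at a unique point $w_r\in(2\delta,4)$, and we prove in S5 that

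$$
S_2(w_r)=1-r_*,\qquad S_2'(w_r)<0,\qquad S_3'<0\ \text{ on }[2\delta,w_r].\tag{8}
$$

**Passage through the separatrix.—** An orbit is a connected component of a level curve of $h$. Call it regular if it contains no critical point. Apart from initial conditions of arbitrarily small probability, trajectories in the limit (2) accumulate on paths that obey three rules (S2):

1. $M$ is a nonzero constant, and the energy $E=h$ is continuous.
2. The area enclosed by the orbit is constant while the orbit is regular.
3. The orbit fails to be regular only on a set of times of measure zero.

These rules govern a crossing near which all $S_i$ are strictly monotone. An excursion from the separatrix into $G_i$ keeps the area with which it started. It is possible only if $G_i$ is growing, and it cannot end while that growth continues. By rule 3, excursions start arbitrarily soon after the first contact. Hence the path leaves at once into a growing region, and encloses the area that this region had at contact.

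Consider now a point of the cloud. It starts on a circle of constant $n$, with area $J=n-|M|\le\sigma^2$. For $0<\delta<2$ and small $\sigma$ it evolves in three steps.

*First crossing.* As $w$ decreases the island shrinks, until $S_1(w_c)=J$. The point $w_c$ tends to $2\delta$ as $\sigma\to0$. There $S_1'>0$, $S_2'>0$ and $S_3'<0$, so only the cap is growing. The path enters it with area $V=S_3(w_c)$, which tends to $r_*$. This area is conserved through the middle of the sweep (S3).

*Second crossing.* On the way back the path meets the separatrix at the same $w_c$. Now both the island and the belt are growing. If the path enters the island, it stays there with area $J$, and the final $P_3$ equals the initial $P_1$. Otherwise it enters the belt, with area tending to $1-r_*$.

*Third crossing.* A path in the belt stays there until the belt has shrunk back to that area, near $w_r$. By (8), only the island is then growing. The path enters it with area tending to $S_1(w_r)$ and remains there, because $S_1'>0$.

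At the end of the sweep the orbit is again a circle of constant $n$, and $P_3=1-n$. A path that visits the belt therefore has efficiency tending to $1-S_1(w_r)$.

For $\delta<0$ there is no crossing. At $M=0$ the global maximum of $h$ is the dark state for $w\ge2\delta$. For $w<2\delta$ it moves continuously to $n=\frac47(1-2\delta/w)$. For small $M\ne0$, all other critical levels stay a fixed distance below the maximum (S3). By rule 2 the path follows this maximum out and back with unchanged area, so the final $P_3$ equals the initial $P_1$. When $-1/2<\delta<0$, a fraction $\frac47(1+2\delta)$ of the particles leaves the dark mode and then returns. This realizes the ideal scenario described in [5].

For $\delta\ge2$ the only critical levels are the maximum and the minimum, and rule 2 gives the same complete transfer.

**Return probability.—** Only the second crossing is ambiguous. We resolve it by a weak random perturbation, a device used for multiple crossings in [11]. At $\theta=\pi/4$, hold the controls for a time uniformly distributed in $[0,T]$, where $T=(|u|\dot x)^{-1/2}$ is a vanishing fraction of the sweep. Then apply a random unitary to $(a_1,a_2,a_3)$, drawn from a smooth density supported within distance $\zeta$ of the identity. We call this the dephasing step.

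The first crossing maps $J$ to $V$ with slope $S_3'/S_1'$. Let $f(\sigma)$ be the supremum of $S_1'/|S_3'|$ over the crossing points of the cloud. Then $f(\sigma)\to0$, because $S_1'(2\delta)=0$ and $S_3'(2\delta)<0$ at $M=0$. The limiting distribution of $(M,V)$ has density at most $C_0f\sigma^{-4}$.

Let $\rho$ be the phase-space density after the hold, and $\bar\rho$ any of its weak limits under (2). For smooth $\varphi$,

$$
\left|\int\rho\,\{\varphi,\mathcal H\}\right|\le 2\|\varphi\|_\infty/T .
$$

Hence $\bar\rho$ is invariant under the flow of $M$. Now take $\varphi$ commuting with $M$, in the normal-form coordinates of S1, and divide by $u$. Since $|u|T\to\infty$, the density $\bar\rho$ is also invariant under the flow of $h$. It is therefore a function of $(M,V)$. Phase-space volume projects to $dM\,dV$, so $\bar\rho\le C_0f\sigma^{-4}$.

Averaging over the random unitary is an integral operator with a continuous kernel, so it turns weak convergence into uniform convergence. After it, the actual density is at most $C_0f\sigma^{-4}+o(1)$.

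For small enough $\zeta$, continuity of the areas shows that a path returning to the island ends in $n<5\sigma^2$. This region has volume $25\sigma^4$. By Liouville's theorem, the limiting return probability is at most $25C_0f(\sigma)$, which tends to zero. Every other path ends up in the belt and makes the third crossing.

**STIRAP efficiency.—** For $0<\delta<2$, Eqs. (6) and (8) express $1-S_1(w_r)$ as

$$
\boxed{\,P_{\rm qs}(\delta)=1-\frac12\left[\sqrt{\frac{35\delta}{19\delta+32}}-\frac{16\delta-w_r}{7w_r}\sqrt{\frac{35w_r}{19w_r+64}}\ \right]}\tag{9}
$$

where $w_r$ is the unique root of $S_2(w)=1-r_*$ in $(2\delta,4)$. Together with the bound in S5, we have established the following.

**Theorem.** *Fix the pulses and $\delta\neq0$. Take the limit (2) and then $\sigma\to0$. The following hold in probability.*

*(a) If $\delta<0$ or $\delta\ge2$, then $P_3\to1$. This includes the dynamically unstable range $-1/2<\delta<0$.*

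*(b) If $0<\delta<2$, the distance from $P_3$ to the set $\{P_{\rm qs}(\delta),1\}$ tends to zero, and $4/5<P_{\rm qs}(\delta)<1$.*

*(c) If $0<\delta<2$ and the dephasing step is included, with $\zeta\to0$ taken between the two limits, then $P_3\to P_{\rm qs}(\delta)$.*

The result does not depend on the pulse shapes or on the rate within (2). For the ratios $u/\varepsilon=1,2,3$ considered in [3], Eq. (9) evaluates to approximately $0.86$, $0.85$ and $0.87$. It tends to one at both ends of the interval $0<\delta<2$.

**Conclusions.—** At weak interaction, dynamical instability occurs for $-1/2<\delta<2$, but quasi-static loss is confined to $0<\delta<2$. The loss is fixed by separatrix areas of the integrable Hamiltonian (3) and stays below 20%. This replaces a heuristic lower bound that vanishes with the sweep rate. Choosing the detuning opposite in sign to the interaction removes the loss, even when the dark state is unstable.

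The theorem concerns classical ensembles and is asymptotic in $u$. It does not cover $\dot x\to0$ at fixed $u$, where chaotic layers may matter, or pulse tails with $\kappa\lesssim|u|$, where the horn crossing lies. It excludes $\delta=0$, where the maximum of $h$ degenerates into a line. Without dephasing we have determined the two possible outcomes in (b), but not their weights.

---

## Supplementary Material

### S1. The averaged Hamiltonian

The flow of $M$ is $c_\pm\mapsto e^{\mp i\phi}c_\pm$. Put $R=\sqrt{n^2-M^2}$. We have $P_1+P_3=|d|^2+|b|^2$ and

$$
P_1-P_3=(|d|^2-|b|^2)\cos2\theta+2\,\mathrm{Re}(\bar db)\sin2\theta .
$$

Terms odd in $b$ average to zero. The remaining averages are

$$
\langle P_2\rangle=\langle|b|^2\rangle=\frac n2,\qquad \langle P_2^2\rangle=\langle|b|^4\rangle=\frac{3n^2-M^2}{8},\qquad \langle(2\,\mathrm{Re}\,\bar db)^2\rangle=(1-n)(n+R\cos2\chi).
$$

Substituting them in $W=\delta P_2+\frac12P_2^2+\frac14(P_1+P_3)^2+\frac14(P_1-P_3)^2$ gives (3).

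We use the standard exponential averaging theorem for an analytic perturbation of a periodic Hamiltonian flow [12]. It provides $\alpha>0$ and a canonical map, $O(u)$-close to the identity and analytic in the state and in $(\theta,\kappa)$, that brings the frozen Hamiltonian to

$$
\kappa M/2+u\mathcal N+\mathcal R,\qquad\{\mathcal N,M\}=0,\qquad\mathcal N=\bar W+O(u),\qquad\mathcal R=O(e^{-2\alpha/|u|}).
$$

The bounds also hold for derivatives of any fixed order.

During the sweep, the moving coordinates add a term $\dot x\Gamma$. Up to $O(u)$, $\Gamma$ is a multiple of $\mathrm{Im}(\bar db)$, which has zero fast average.

### S2. The adiabatic rules

Let $h_u=h+O(u)$ be obtained from $\mathcal N$ as $h$ is from $\bar W$. Along any trajectory,

$$
\frac{dM}{dx}=\{M,\Gamma\}+\frac{\{M,\mathcal R\}}{\dot x},\qquad
\frac{dh_u}{dx}=\partial_xh_u+\{h_u,\Gamma\}+\frac{\{h_u,\mathcal R\}}{\dot x}.
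$$

The last terms vanish in the limit (2). Up to $O(u)$, each bracket with $\Gamma$ has zero fast average, so it equals $\{g,\kappa M/2\}$ for some bounded $g$ with bounded first derivatives. This is $\dot g+O(u)$, and its integral over $x$ is therefore $O(u)$. Uniformly over trajectories,

$$
\Delta M=o(1),\qquad \Delta E=\int\partial_xh\,dx+o(1).
$$

By the Arzelà–Ascoli theorem, every sequence of trajectories has a subsequence along which $M$ tends to a constant and $E$ to a Lipschitz function. Initial data with $|M|$ or $J$ very close to zero have small probability and are discarded. This gives rule 1. The path cannot switch between $G_1$ and $G_3$ while $E>h_s$, because $h\le h_s$ on the circle $n=n_s$.

Over times of order $1/|u|$, the variables $n$ and $\bar d^{\,2}c_+c_-$ follow the frozen flow of $h$ with error $O(|u|+\dot x/|u|)$. Near a regular orbit we may thus average over its period. This gives $dE/dx=\langle\partial_xh\rangle_{\rm orbit}$, which is conservation of the enclosed area, rule 2.

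The points $(x,M,E)$ at which $E$ is a critical value form a closed set $\Sigma$. At each $x$ its preimage in phase space has zero volume. By Liouville's theorem the density never exceeds $C_0\sigma^{-4}$. Hence the expected length of the set of $x$ spent within distance $\eta$ of $\Sigma$ tends to zero with $\eta$, uniformly in $u$ and $\dot x$.

Apply Markov's inequality along a rapidly decreasing sequence of values of $\eta$. Outside a set of initial data of arbitrarily small probability, these lengths tend to zero uniformly. The limit paths of the remaining trajectories obey rule 3.

### S3. The phase portrait

At fixed $n$, the function $h$ ranges between

$$
h_\pm=Bn+\beta n^2-\tfrac q2n(1-n)\pm\tfrac q2\gamma,\qquad\gamma=(1-n)R .
$$

Orbits correspond to the components of $\{n:\ h_-\le E\le h_+\}$. Critical points are the zeros of $\partial_nh_\pm$ and the pole $n=1$.

For $M\ne0$, the function $\partial_n^2\gamma=-2n/R-(1-n)M^2/R^3$ is increasing and at most $-2$. For $q>0$ this has three consequences:

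- $h_-$ is convex, since $\partial_n^2h_-\ge2(\beta+q)>0$.
- $h_+$ is strictly concave for $w\le0$.
- $\partial_nh_+$ is strictly convex and tends to $+\infty$ at $n=|M|$.

Thus $h_+$ has at most one interior maximum, followed by at most one interior minimum, which is the saddle $n_s$. Because $h_-$ is convex, a level curve can be disconnected only by this saddle. Since $(1-n)(n-R)$ is decreasing, we also have

$$
\partial_nh_+\ge B+2\beta n .\tag{10}
$$

*Case $0<\delta<2$.* By (10) there is no saddle for $0\le w\le2\delta$, and $\partial_nh_+(1)>0$ for all $w\ge0$. So for $w>0$ a saddle exists exactly when $\min_n\partial_nh_+<0$. This minimum is concave in $w$, because $h$ is affine in $w$, and it is negative at $w=4$. The saddle therefore exists on an interval $(w_0,4)$. At $M=0$ it lies at $n=-B/2\beta$ for every $w>2\delta$, so $w_0\to2\delta$ as $M\to0$. Equation (10) also gives $n_s\le-B/2\beta\le\bar n$.

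For $w<0$ the pole can become hyperbolic. Level curves remain connected, and the area above the pole's level is then a $C^1$ function of $w$. Along a path, the area $V$ of $\{h>E\}$ is continuous and is locally constant away from that level. On that level it equals a $C^1$ function, evaluated on a null set of times by rule 3. The range of $V$ thus has measure zero, so $V$ is constant.

*Case $\delta\ge2$.* By (10), $h_+$ is increasing for all $w$. The only critical levels are the two extrema.

*Case $\delta<0$.* At $M=0$ we have $h_+=n(B+\beta n)$. Its maximum is the one given in the main text, and lies strictly above $h(1)=\delta-w/16$.

A saddle requires $w>0$. There, at $M=0$, the maximum is $0$, while

$$
\partial_nh_+(4/7)=\delta<0,\qquad h_+(4/7)=\tfrac47(\delta-w/4)<0 .
$$

For small $M\ne0$, any saddle therefore lies beyond $n=4/7$, with $h_s\le h_+(4/7)$. By compactness in $w$, the levels of the saddle, the pole and the minimum stay uniformly below the maximum.

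### S4. The separatrix areas

The fraction of the circle of latitude $n$ on which $h>E$ is $\pi^{-1}\arccos[(2E-h_+-h_-)/(h_+-h_-)]$. Differentiating gives, for $i=1,3$,

$$
S_i'=\frac1\pi\int_{\text{loop }i}\frac{\partial_wh-\partial_wh|_{\rm saddle}}{\sqrt{(h_+-h_s)(h_s-h_-)}}\,dn .
$$

As $h$ is affine in $w$, we have $\partial_wh=(h_4-h)/5q$. The numerator is therefore $7(n-n_s)(n+n_s-2\bar n)/20q$. The radicand is a quartic polynomial with a double root at $n_s$. It equals

$$
\beta(\beta+q)(n-n_s)^2(n-n_1)(n_3-n),\qquad |M|\le n_1<n_s<n_3\le1 .
$$

With $A=7/\big(20\pi q\sqrt{\beta(\beta+q)}\big)$ we obtain

$$
S_1'=A\int_{n_1}^{n_s}\frac{(2\bar n-n-n_s)\,dn}{\sqrt{(n-n_1)(n_3-n)}},\qquad
S_3'=-A\int_{n_s}^{n_3}\frac{(2\bar n-n-n_s)\,dn}{\sqrt{(n-n_1)(n_3-n)}} .
$$

Since $n_s\le\bar n$, we have $S_1'>0$. Both integrals are continuous in the roots. As $(w,M)\to(2\delta,0)$, we have $n_1,n_s\to0$ and $n_3\to q/(\beta+q)$. This proves the stated continuity, and shows that $S_1'\to0$ there.

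At $M=0$ the separatrix is $\beta(n-n_s)^2=qn(1-n)\sin^2\chi$. Put $m=1-2n_s$, $g=q/\beta$ and $r=(1+g)^{-1/2}$, in agreement with (5). The two branches $n_<$ and $n_>$ of the separatrix satisfy

$$
1-n_<-n_>=\frac{m}{1+g\sin^2\chi},\qquad
n_>-n_<=\frac{\sqrt{g\sin^2\chi\,(g\sin^2\chi+1-m^2)}}{1+g\sin^2\chi}.
$$

Their averages over $\chi$ are $S_3-S_1$ and $S_2$. The first equals $mr$. Substituting $v=\sqrt g\cos\chi$ in the second gives

$$
S_2=\frac2\pi\int_0^{\sqrt g}\frac{\sqrt{1+g-m^2-v^2}}{1+g-v^2}\,dv,
$$

which evaluates to (6).

### S5. The area inequalities

Here $M=0$ and $0<\delta<2$. Regard (6) as a function of $r$ and $z$. Direct differentiation gives

$$
dS_2=-\frac2\pi\left[\frac{dr}{p}+\arctan(mp)\,dz\right].
$$

In particular $S_2$ decreases with $z\ge0$ at fixed $r$. Also, the bracket in (6) equals $\int_0^{p/r}(1-z^2)\,dv/[(1+v^2)(1+z^2v^2)]$. For $m\ge0$ these facts give

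$$
1-S_2\ge\frac2\pi\arcsin r,\qquad S_2\le\frac2\pi(1-z^2)\frac pr .\tag{11}
$$

From (5), $r'>0$ and $z'<0$. Hence

$$
S_2'=-\frac2\pi|z'|\Lambda,\qquad S_3'=\frac{|z'|}\pi\left(\Lambda-\frac\pi2\right),\qquad\Lambda=Q-\arctan(mp),
$$

where

$$
Q=\frac{r'}{p|z'|}=\frac{14}{p\,(2+19\delta+32\delta/w)}=\frac{35-19r^2}{p\,[10+m(35+19r^2)]}.
$$

While $m\ge0$, both $p$ and $mp$ decrease with $w$, so $\Lambda$ increases strictly from $-\pi/2$. For $m<0$ it is positive. Thus $S_2$ rises and then falls to $S_2(4)=0$. This proves that $w_r$ exists, is unique, and has $S_2'(w_r)<0$.

**The cap shrinks up to $w_r$.** Eliminating $\delta$ between (5) and (7) gives

$$
r_*^2=\frac{r^2(1+7m)}{8-3.8\,r^2(1-m)} .\tag{12}
$$

Let $w_1$ be the first point where $m$ falls to $0.32$ or $mp$ falls to $0.15$. We claim that at $w_1$

$$
Q<1.7\qquad\text{and}\qquad S_2<1-r_* .
$$

Since $\arctan0.15>0.148$, the first inequality gives $\Lambda<\pi/2$ up to $w_1$. The second gives $w_r<w_1$. Together they complete (8), and show that $m(w_r)>0$.

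*Case $m=0.32$.* Here $s=\sqrt{1-r^2}$ lies in $[0.444,1]$. The inequality $Q<1.7$ reads

$$
\sqrt{0.8976}\,(16+19s^2)<1.7\,s\,(27.28-6.08s^2).
$$

The left side is convex and the right side is concave. The inequality holds at both endpoints, hence throughout.

By (11) and (12), the second claim follows from

$$
(\arcsin r/r)^2\,(8-2.584r^2)>0.81\pi^2 .
$$

The series $(\arcsin r/r)^2\ge1+r^2/3+8r^4/45$ shows that the left side is at least $8$. The right side is less than $7.995$.

*Case $mp=0.15$, with $0.32\le m<1$.* Now $1-r^2=0.0225(1-m^2)/m^2$. The inequality $Q<1.7$ follows from $1.7m^2-2.55m+0.54<0$. This convex function is negative at both endpoints.

We also have $1-z^2=1.0225(1-m^2)$, so (11) gives $S_2\le(1-m^2)/(10.24z)$. Put $g_*=r_*^{-2}-1$. Equation (12) and $r\le1$ imply

$$
g_*\ge\frac{(1-m^2)D}{1+7m},\qquad D=\frac{0.18}{m^2}+\frac{3.2}{1+m}.
$$

Since $(1-r_*)^{-1}\le2/g_*+3/2$, it suffices to prove

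$$
\frac{2(1+7m)}{D}+\frac32(1-m^2)<10.24\,z .
$$

The function $z(m)$ is concave, so checking the endpoints gives $10.24z\ge10.7m-0.5$. Inserting this bound and clearing denominators leaves

$$
-9.2m^4+18.51m^3-6.204m^2+1.566m-0.36>0 .
$$

This polynomial exceeds $0.015$ at $m=0.32$. Its derivative is $1.566+m(-36.8m^2+55.53m-12.408)$. The concave quadratic in parentheses is positive at $0.32$ and at $1$, so the polynomial increases. The claim follows.

**The efficiency exceeds $4/5$.** Write $y=r_*$ and evaluate at $w_r$. Equation (11) gives $r\le\sin(\pi y/2)\le y(2-y)$. Solving (12) for $z$ gives

$$
(7-3.8y^2)\,z=8y^2/r-(1+3.8y^2)\,r,
$$

whose right side decreases with $r$. Therefore

$$
(7-3.8y^2)(y-z-0.4)\le\left[9.52y-\frac{8y}{2-y}\right]+3.8y^3(1-y)-2.8 ,
$$

where we also used $y^2\le y$.

The bracket equals $27.04-9.52(2-y)-16/(2-y)$, which is below $2.36$ by the arithmetic–geometric mean inequality. The next term is at most $3.8\cdot27/256<0.41$. The right side is thus negative, so $r_*-z(w_r)<0.4$ and $P_{\rm qs}>4/5$.

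Finally, $0<S_1(w_r)\le\min(r_*/2,\bar n)$. This gives $P_{\rm qs}<1$, and $P_{\rm qs}\to1$ as $\delta\to0$ or $\delta\to2$.
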